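\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Bool}{Boole}
\DeclareMathOperator{\tp}{tp}
\newcommand{\Gsat}{\textup{Graph-SAT}}
\newcommand{\eq}{\mathord{=}}

\title{A short proof of Schaefer's theorem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a finite set $\Psi$ of quantifier-free formulas in the language of graphs. Bodirsky and Pinsker proved that deciding whether a conjunction of formulas from $\Psi$ can be satisfied in some graph is either in P or NP-complete, and that one can compute from $\Psi$ which case holds.

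We give a short proof of both statements. Apart from textbook facts, it uses the Boolean theorems of Schaefer and Post, and the Ne\v{s}et\v{r}il--R\"odl theorem for colorings of vertices and pairs. It needs no classification of reducts of the random graph or of their minimal operations, and no theory of cores or smooth approximations. Two reductions cover all hard cases, and one algorithm covers all non-trivial tractable cases.
\end{abstract}

\maketitle

\section{Motivation and the result}

Schaefer~\cite{Schaefer} showed that Boolean satisfiability, restricted to any fixed finite set of constraint types, is in P or NP-complete. Bodirsky and Pinsker~\cite{BP} studied the corresponding question when the variables stand for vertices of an unknown simple graph. A \emph{graph formula} is a Boolean combination of atoms $E(x,y)$ and $x=y$. Each finite set $\Psi$ of graph formulas determines the following problem.

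\medskip
\noindent\textbf{Graph-SAT$(\Psi)$}\\
INSTANCE: A conjunction $\Phi$ of formulas, each arising from a member of $\Psi$ by a substitution of variables.\\
QUESTION: Can the variables be mapped to the vertices of some graph so that $\Phi$ holds?
\medskip

It is tempting to introduce a Boolean unknown for each pair of variables and to apply Schaefer's theorem. Two examples show what stands in the way.

First, let $\psi(x,y,z)$ say that $x,y,z$ are distinct and span exactly one edge. On the three pairs this is the hard Boolean relation 1-in-3. But pairs cannot be combined at will: two triangles that share two pairs also share the third. So Boolean hardness does not transfer in an obvious way.

Second, let $\psi(x,y,u,v)$ be the formula
\[
(x=y\wedge u=v)\ \vee\ \big(x\neq y\wedge u\neq v\wedge (E(x,y)\leftrightarrow\neg E(u,v))\big).
\]
On distinct vertices this is a linear equation modulo $2$. But an instance whose equations are inconsistent is still satisfiable by identifying variables. So Boolean algorithms do not transfer in an obvious way either.

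We remove both obstacles directly, and obtain a new proof of the main theorem of~\cite{BP}.

\begin{theorem}[Bodirsky and Pinsker]\label{thm:main}
For every finite set $\Psi$ of graph formulas, $\Gsat(\Psi)$ is in P or is NP-complete. There is an algorithm which, given $\Psi$, determines which case applies.
\end{theorem}

\section{Discussion of the strategy}

The proof in~\cite{BP} starts from Thomas's classification of the reducts of the random graph and his result on their endomorphisms~\cite{Thomas91,Thomas96}, and from the classification of minimal operations in~\cite{MinOps}. It treats four automorphism groups in turn, and ends with seven hard relations, $17$ tractable types of operations, and several algorithms. The shortest later proof we know of is due to Mottet and Pinsker~\cite{MP}. It passes to a model-complete core, applies their general theory of smooth approximations to clones of canonical functions, and obtains tractability from a reduction to finite-domain problems~\cite{BM}.

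We work with the Boolean problem on pairs throughout. If it is hard, we encode truth values by parities of $4$-cycles. Such a parity is unaffected by complementing the graph or by switching at a vertex, so one reduction serves for all automorphism groups. If the Boolean problem is easy and the language is convex (Definition~\ref{def:convex}), then we add its unknowns one at a time; the first pair at which it becomes unsolvable can be contracted. The outcome is the finite criterion in Theorem~\ref{thm:class}. It takes the place of the list of $17$ types, which is not part of Theorem~\ref{thm:main} and which we do not rederive.

Several ideas come from earlier work. The Boolean translation and the use of Ramsey's method to make polymorphisms canonical are from~\cite{BP,MinOps}, as is the idea of examining a polymorphism near one or two fixed vertices. Proposition~\ref{prop:neq} is a weak form of Thomas's result on endomorphisms. Proposition~\ref{prop:nonconvex} is a variant of results on binary injections in~\cite{BK,MinOps}, and convexity is the notion of Nelson and Oppen~\cite{NO}. Mottet, Nagy and Pinsker~\cite{MNP} reduce hypergraph problems to injective instances by an absorption argument, and Lemma~\ref{lem:contract} is in that spirit. Closest to our hardness proof is the recent work of Barsukov, Feller, Hadek and Perinti~\cite{BFHP} on edge-colorings with forbidden cliques. They lift hardness from a finite-domain problem by Ramsey gadgets, and the operations in Lemma~\ref{lem:star} resemble their cut-homotopies for a cut with a single vertex on one side. Gadgets that transmit a value go back to the signal senders of~\cite{BEL}. None of these results is used below. What we contribute is the $4$-cycle gadget, the contraction rule, and the direct arguments that make the general machinery unnecessary.

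\section{Tools from logic and Ramsey theory}

\subsection{Patterns and instances}

Let $G=(V;E)$ be the countable random graph; we regard all finite graphs as induced subgraphs of $G$. The \emph{type} $\tp(u,v)$ of two vertices is $\eq$ if they are equal, $1$ if they are adjacent, and $0$ otherwise. The relation $N$ consists of the pairs of type $0$. Addition on $\{0,1\}$ is modulo $2$, and $[m]=\{1,\dots,m\}$.

Let $X$ be a finite set. A \emph{pair} of $X$ is a two-element subset, written $xy$. The \emph{pattern} of a map $s\colon X\to V$ assigns to each pair $xy$ the type $s[xy]:=\tp(s(x),s(y))$. We use the same letter for a map and its pattern. The patterns of injective maps are just the graphs on $X$, viewed as $\{0,1\}$-valued functions on pairs.

The random graph has the following \emph{extension property}: if $s$ is a pattern on $X$, then every map from a subset of $X$ whose pattern agrees with $s$ extends to a map on $X$ with pattern $s$. For each $n$ there are also finite graphs which have this property for all $X$ with $|X|\le n$, since almost all large graphs do~\cite{ER}.

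A \emph{relation} of arity $m\geq1$ is a set of patterns on $[m]$, and a \emph{language} $\Gamma$ is a finite set of relations. Throughout, $k\geq 3$ is a bound on the arities in $\Gamma$. An \emph{instance} is a conjunction of \emph{constraints} $R(x_1,\dots,x_m)$ with $R\in\Gamma$, over a finite set $X$ of variables. A \emph{solution} is a map $s\colon X\to V$ such that for each constraint the pattern of $(s(x_1),\dots,s(x_m))$ lies in $R$. The problem $\CSP(\Gamma)$ asks whether a given instance has a solution. It is in NP, since one can guess the pattern. Listing the patterns that satisfy each formula of $\Psi$ turns $\Gsat(\Psi)$ into a problem $\CSP(\Gamma)$.

An instance \emph{forces an equality} if there are two distinct variables that have the same value in every solution. An instance together with distinct variables $x_1,\dots,x_m$ \emph{defines} the relation consisting of the patterns of its solutions on these variables. Adding a definable relation to $\Gamma$ changes $\CSP(\Gamma)$ only up to polynomial-time equivalence. Indeed, by the extension property, each new constraint can be replaced by a copy of the defining instance with fresh auxiliary variables.

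We call $\Gamma$ \emph{closed} if it contains all relations defined by instances with at most $k$ variables. Adding such relations repeatedly produces a closed language after finitely many steps, as there are only finitely many relations of arity at most $k$.

For patterns $s_1,\dots,s_n$ on $X$, let $\Phi(s_1,\dots,s_n)$ be the conjunction of all constraints over $X$ that hold for every $s_i$. This is the usual indicator construction~\cite{Geiger}; its solutions are finite analogues of $n$-ary polymorphisms. Each $s_i$ is a solution. For finite graphs $H,H'$ we write $\Phi(H)$ for the instance given by the inclusion $H\to V$, and $\Phi(H\times H')$ for the instance given by the two projections of $H\times H'$.

\subsection{Boolean languages}

The injective patterns of an $m$-ary relation form a Boolean relation, with coordinates indexed by the pairs of $[m]$. Let $\Bool(\Gamma)$ be the set of Boolean relations obtained in this way from $\Gamma$. An operation on $\{0,1\}$ \emph{preserves} a set of Boolean relations if each of them is closed under its coordinatewise application. A finite set of Boolean relations is \emph{Schaefer} if it is preserved by one of the six operations $0$, $1$, $\min$, $\max$, majority, and $x+y+z$.

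\begin{theorem}[Schaefer~\cite{Schaefer}, Post~\cite{Post}; see~\cite{Chen}]\label{thm:boole}
Let $B$ be a finite set of Boolean relations. If $B$ is Schaefer, then satisfiability of conjunctions of constraints from $B$ is in P. Otherwise, every operation preserving $B$ has the form $(x_1,\dots,x_n)\mapsto x_i+\varepsilon$ with $\varepsilon\in\{0,1\}$.
\end{theorem}

We also use that 3-colorability and positive 1-in-3-SAT are NP-hard~\cite{GJ}. In the latter problem each clause consists of three distinct variables, exactly one of which must be true.

\subsection{The Ramsey theorem}

A \emph{structure} will be a finite linearly ordered set with a fixed number of graphs on it, and possibly with a labeling of its elements from a fixed finite set. Embeddings and copies respect all these data.

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, Abramson and Harrington~\cite{AH}]\label{thm:ramsey}
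For every structure $H$ and every $r\geq1$ there is a structure $W$ of the same kind with the following property. For every $r$-coloring of the one- and two-element subsets of $W$, there is a copy of $H$ in $W$ in which any two such subsets that are isomorphic have the same color.
\end{theorem}

We then write $W\to(H)_r$. The theorem is usually stated for coloring the copies of a single structure; the form above follows by applying it once for each structure with one or two elements. We call a structure \emph{universal} if it contains a copy of every structure of its kind with at most $k$ elements.

\section{Overview of the proof}

In Section~\ref{sect:endos} we show that, apart from a trivial case, we may assume that $\Gamma$ contains the relation $\neq$. In Section~\ref{sect:binary} we show that then $\CSP(\Gamma)$ is NP-hard unless $\Gamma$ is convex, and that convexity provides a binary operation on types. In Section~\ref{sect:ternary} we show that $\CSP(\Gamma)$ is NP-hard unless $\Bool(\Gamma)$ is Schaefer. Section~\ref{sect:algorithm} gives an algorithm for the remaining languages. These four sections are independent of each other, and Section~\ref{sect:class} combines them.

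\section{Endomorphisms}\label{sect:endos}

The aim of this section is to make disequality available. Call $\Gamma$ \emph{trivial} if each of its non-empty relations contains the pattern of a constant map. For $a\in\{0,1\}$ and a pattern $s$, let $s^a$ arise from $s$ by changing all values other than $\eq$ to $a$. Call $\Gamma$ \emph{$a$-stable} if $s\in R$ implies $s^a\in R$ for all $R\in\Gamma$. Let $\Gamma^a$ arise from $\Gamma$ by replacing each $R$ with $\{s \mid s^a\in R\}$.

\begin{proposition}\label{prop:neq}
Let $\Gamma$ be a non-trivial language.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $a$-stable, then an instance is satisfiable over $\Gamma$ if and only if it is satisfiable over $\Gamma^a$, and $\neq$ is definable in $\Gamma^a$.
\item[(b)] If $\Gamma$ is neither $0$-stable nor $1$-stable, then $\neq$ is definable in $\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
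Given a satisfiable instance, take a solution $s$ with as few values as possible, and identify variables that have the same value under $s$. All solutions of the resulting instance are injective. Hence any two distinct values of $s$ are related by a definable relation among $E$, $N$, $\neq$. Applying this to a single constraint shows that every non-trivial language defines $E$, $N$, or $\neq$.

(a) A solution over $\Gamma$ is a solution over $\Gamma^a$, by stability. If $s$ is a solution over $\Gamma^a$, then $s^a$ is one over $\Gamma$. The language $\Gamma^a$ is again non-trivial. It defines neither $E$ nor $N$, since its relations depend on equalities only. So it defines $\neq$.

(b) Suppose that $\neq$ is not definable. Since $\exists z\,(E(x,z)\wedge N(z,y))$ is equivalent to $x\neq y$, one of $E$ and $N$ is not definable, by symmetry $N$. By the first paragraph, every satisfiable instance then has a solution whose image is a clique.

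Let $H$ be a universal ordered graph, let $W\to(H)_2$, and let $f$ be such a solution of $\Phi(W)$. On some copy of $H$ we have $f[uv]=h(\tp(u,v))$ for a function $h\colon\{0,1\}\to\{\eq,1\}$. Every pattern of a relation $R\in\Gamma$ is realized by a tuple in this copy, and $f$ sends that tuple into $R$. If $h$ is constantly $1$, it follows that $\Gamma$ is $1$-stable. Otherwise $h(a)$ is $\eq$ for some $a$. Since $H$ has three vertices whose pairs have the types $a,a,a+1$, also $h(a+1)$ is $\eq$. So $f$ is constant on the copy, and $\Gamma$ is trivial. Both cases contradict the assumptions.
\end{proof}

\section{Binary polymorphisms}\label{sect:binary}

In this section we separate languages according to the following property.

\begin{definition}\label{def:convex}
A language is \emph{convex} if every satisfiable instance that forces no equality has an injective solution.
\end{definition}

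\subsection{When the language is not convex}

\begin{proposition}\label{prop:nonconvex}
If $\Gamma$ contains $\neq$ and is not convex, then $\CSP(\Gamma)$ is NP-hard.
\end{proposition}

The reduction rests on the next lemma.

\begin{lemma}\label{lem:unary}
Under these assumptions there is a finite graph $H$ with an edge such that every solution $f\colon H\times H\to V$ of $\Phi(H\times H)$ depends on at most one of its arguments.
\end{lemma}

\begin{proof}
Take an instance that violates convexity and add the disequalities between its variables one at a time. At the end it is unsatisfiable. So we meet an instance $\Theta$ which forces no equality, while $\Theta\wedge x\neq y$ forces an equality $u=v$. Thus every solution of $\Theta$ satisfies $x=y$ or $u=v$, and there are solutions $s,t$ with
\[
s(x)\neq s(y),\quad s(u)=s(v),\qquad t(x)=t(y),\quad t(u)\neq t(v).
\]
Exchanging $x$ with $y$, and $u$ with $v$, if necessary, we may assume that $s(x)\neq s(u)$ and $t(x)\neq t(v)$. Put $\delta:=s[xu]$ and $\eta:=t[xv]$; both lie in $\{0,1\}$.

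Let $n\geq4$ be at least the number of variables of $\Theta$, and let $H$ have the extension property for sets of size at most $n$. Let $f$ solve $\Phi(H\times H)$. Since $\Gamma$ contains $\neq$, points that differ in both coordinates have different images under $f$.

Call $(a,a',c)\in H^3$ an \emph{$s$-triple} if it has the pattern of $(s(x),s(y),s(u))$. Call $(d,d',b)\in H^3$ a \emph{$t$-triple} if it has the pattern of $(t(u),t(v),t(x))$. Two such triples extend to maps $s',t'$ into $H$ with the patterns of $s$ and $t$. Then $w\mapsto f(s'(w),t'(w))$ solves $\Theta$, and so
\begin{equation}\label{eq:or}
f(a,b)=f(a',b)\quad\text{or}\quad f(c,d)=f(c,d').
\end{equation}
Let $D_b:=\{d\in H\mid \tp(b,d)=\eta\}$. For any $d_1,d_2\in D_b$ there is a single $d$ such that $(d,d_1,b)$ and $(d,d_2,b)$ are both $t$-triples: take $d=b$ if $t(u)=t(x)$, and use the extension property otherwise. Hence \eqref{eq:or} gives:
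\begin{equation}\label{eq:flat}
\text{if $(a,a',c)$ is an $s$-triple and $f(a,b)\neq f(a',b)$, then $f(c,\cdot)$ is constant on $D_b$.}
\end{equation}

We claim that if $f(c,\cdot)$ is constant on some $D_b$ and $\tp(c,c'')=\delta$, then $f(c'',\cdot)$ is constant on all of $H$. Choose $c'$ so that $(c,c',c'')$ is an $s$-triple; in particular $c'\neq c$. Let $d\in D_b$, and pick another $\tilde d\in D_b$. Then $f(c,d)=f(c,\tilde d)\neq f(c',d)$. By \eqref{eq:flat}, $f(c'',\cdot)$ is constant on $D_d$. Any two vertices of $H$ lie in $D_d$ for a suitable $d\in D_b$, so the claim follows.

Now suppose that $f$ depends on its first argument. The pairs of type $s[xy]$ form a connected graph on $H$, so $f(a,b)\neq f(a',b)$ for some $b$ and some pair $aa'$ of this type. Extend $(a,a')$ to an $s$-triple $(a,a',c)$. By \eqref{eq:flat}, $f(c,\cdot)$ is constant on $D_b$. Every vertex can be reached from $c$ by two steps of type $\delta$. Applying the claim twice shows that $f$ does not depend on its second argument.
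\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonconvex}]
Let $ab$ be an edge of $H$, and let $T$ be the ternary relation that $\Phi(H\times H)$ defines on the variables $(a,a),(a,b),(b,b)$. By Lemma~\ref{lem:unary}, $T(x,y,z)$ implies $y\in\{x,z\}$. The two projections show that $T(x,y,z)$ does hold whenever $E(x,z)$ and $y\in\{x,z\}$.

We reduce from 3-colorability. Take three variables $y_1,y_2,y_3$. For each vertex $w$ of the input graph take variables $x_w,x_w'$ with the constraints
\[
T(y_1,x_w',y_2)\wedge T(x_w',x_w,y_3),
\]
and for each edge $vw$ add $x_v\neq x_w$. In a solution every $x_w$ equals one of $y_1,y_2,y_3$, which gives a 3-coloring. Conversely, given a 3-coloring, map $y_1,y_2,y_3$ to a triangle and let $x_w=y_i$ if $w$ has color $i$. Let $x_w'=x_w$ if $i\le 2$, and $x_w'=y_1$ otherwise. This is a solution.
\end{proof}

\subsection{When the language is convex}

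\begin{definition}
A \emph{behavior} is a function $g\colon\{\eq,0,1\}^2\setminus\{(\eq,\eq)\}\to\{0,1\}$. It \emph{preserves} $\Gamma$ if for all $R\in\Gamma$ and all $s,t\in R$ of which at least one is injective, the graph $g(s,t)\colon p\mapsto g(s[p],t[p])$ belongs to $R$.
\end{definition}

\begin{proposition}\label{prop:behavior}
Every convex language is preserved by some behavior.
\end{proposition}

\begin{proof}
Let $H$ be a universal ordered graph. Choose $W_2\to(H)_{27}$, and then $W_1\to(H)_r$ for $r=3^{|W_2|^2}$. The two projections solve $\Phi(W_1\times W_2)$ and together separate all points. By convexity this instance has an injective solution $f$.

Color each subset $\{a,a'\}$ of $W_1$, where $a\le a'$, by the function $(b,b')\mapsto\tp(f(a,b),f(a',b'))$ on $W_2^2$. On some copy $H_1$ of $H$ this function depends only on $\tp(a,a')$. Next color each subset $\{b,b'\}$ of $W_2$, where $b\le b'$, by the resulting function $\tp(a,a')\mapsto\tp(f(a,b),f(a',b'))$. We obtain a copy $H_2$ of $H$ and a function $g$ such that
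\[
\tp(f(a,b),f(a',b'))=g(\tp(a,a'),\tp(b,b'))\qquad\text{for $a\le a'$ in $H_1$ and $b\le b'$ in $H_2$.}
\]
As $f$ is injective, $g$ restricts to a behavior.

Let $s,t\in R$, with $t$ injective, say. Order the coordinates so that the equality classes of $s$ are intervals. By universality, $s$ is realized by a non-decreasing map into $H_1$, and $t$ by an increasing map into $H_2$. Applying $f$ to these two maps gives a tuple in $R$ with pattern $g(s,t)$.
\end{proof}

\section{Ternary polymorphisms}\label{sect:ternary}

We now overcome the first obstacle from the introduction.

\begin{proposition}\label{prop:hard}
If $\Gamma$ contains $\neq$ and $\Bool(\Gamma)$ is not Schaefer, then $\CSP(\Gamma)$ is NP-hard.
\end{proposition}

We keep these assumptions for the whole section. The letter $R$ now ranges over $\Bool(\Gamma)$, so that $R$ is a set of graphs on some $[m]$. To \emph{flip} a pair of a graph is to change its value. To \emph{switch} at a vertex is to flip all pairs containing it.

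Put $C:=\{0,1\}^3$. A triple $\bar t=(t_1,t_2,t_3)$ of graphs on one set assigns a value $\bar t[p]\in C$ to each pair $p$. For $\gamma\in C$ and graphs $t,t'$, let $\langle t,t'\rangle_\gamma$ be the triple whose $j$-th entry is $t$ if $\gamma_j=\gamma_1$, and $t'$ otherwise. Its first entry is $t$, and it has the value $\gamma$ at every pair $p$ with $t[p]=\gamma_1\neq t'[p]$.

\subsection{Changing one pair or one vertex}

\begin{lemma}\label{lem:pair}
For each $a\in\{0,1\}$ there are $R$, graphs $t,t'\in R$, and a pair $p$ with $t[p]=a\neq t'[p]$ such that flipping $p$ in $t$ yields a graph outside $R$.
\end{lemma}

\begin{proof}
Suppose this fails for $a=1$. Then for any $t,t'\in R$ we can delete from $t$, one by one, the edges missing in $t'$ without leaving $R$. So $\min$ preserves $\Bool(\Gamma)$, a contradiction. For $a=0$ the same argument yields $\max$.
\end{proof}

For $h\colon C\to\{0,1\}$, a triple $\bar t$ of graphs on $[m]$, and $v\in[m]$, define the graph $h_v(\bar t)$ by
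\[
h_v(\bar t)[p]:=\begin{cases} h(\bar t[p])&\text{if } v\in p,\\ t_1[p]&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:star}
Suppose that $h_v(\bar t)\in R$ for all $R$, all $\bar t\in R^3$, and all $v$. Then there is $\sigma\in\{0,1\}$ such that $h(\gamma)=\gamma_1+\sigma$ for all $\gamma\in C$. If $\sigma=1$, then every $R$ is closed under switching.
\end{lemma}

\begin{proof}
If $h(0,0,0)=h(1,1,1)$, then applying $t\mapsto h_v(t,t,t)$ for each $v$ in turn shows that a constant operation preserves $\Bool(\Gamma)$. So $h(x,x,x)=x+\sigma$ for some $\sigma$. If $\sigma=1$, then $t\mapsto h_v(t,t,t)$ is switching at $v$. In this case every $R$ is closed under switching, and $h+1$ also satisfies the hypothesis. We may therefore assume that $\sigma=0$.

Suppose that $h(\gamma)\neq\gamma_1$. Take $R,t,t'$ and $p=uv$ from Lemma~\ref{lem:pair} for $a=\gamma_1$, and put
\[
r:=h_v(\langle t,t'\rangle_\gamma),\qquad r':=h_u(\langle t,r\rangle_\gamma).
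\]
Both graphs lie in $R$. The graph $r$ differs from $t$ at $p$, and hence so does $r'$. On pairs avoiding $u$, the graph $r'$ agrees with $t$ by definition. Any remaining pair other than $p$ avoids $v$. There $r$ agrees with $t$, and so does $r'$, because $h(x,x,x)=x$. Thus $r'$ is $t$ with $p$ flipped, contrary to the choice of $t$ and $p$.
\end{proof}

\subsection{Producing connectors}

Consider structures with three graphs $\bar c=(c_1,c_2,c_3)$ in which each element $a$ has a label $\lambda(a)\in C^4$. Let $H_0$ be a universal such structure, and let $H\to(H_0)_{16}$.

Let $Z=\{z_1,z_2,z_3,z_4\}$ consist of new points. For $j\in\{1,2,3\}$ we extend $\bar c$ to $H\cup Z$ as follows. Put $\bar c[z_la]:=\lambda(a)_l$ for $a\in H$, let $\bar c[z_1z_2]$ be the $j$-th unit vector, and give the other pairs of $Z$ the value $(0,0,0)$. The \emph{connector} $\Phi_j$ is the instance $\Phi(c_1,c_2,c_3)$ on $H\cup Z$. Its solutions are injective, since $\Gamma$ contains $\neq$. For a graph $f$ on a set containing $Z$ put
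\[
\pi(f):=f[z_1z_2]+f[z_2z_3]+f[z_3z_4]+f[z_4z_1].
\]
Note that $\pi$ is invariant under complementation and switching.

\begin{lemma}\label{lem:connector}
Let $f$ solve $\Phi_j$, and suppose that $f=c_i+\varepsilon$ on the pairs of $H$, where $\varepsilon\in\{0,1\}$. Then $\pi(f)=1$ if and only if $i=j$.
\end{lemma}

\begin{proof}
We have to show that $\pi(f)=\pi(c_i)$. The argument does not depend on the values of $\bar c$ inside $Z$, so by symmetry let $i=1$. We use only the following property of $f$.
\begin{enumerate}
\item[$(*)$] If $c_1,c_2,c_3$ all induce graphs from $R$ on a tuple of distinct points, then so does $f$.
\end{enumerate}

For $t\in R$, the triple $(t,t,t)$ is induced by $\bar c$ on some tuple in $H$, so $t+\varepsilon\in R$. Hence $f+\varepsilon$ also satisfies $(*)$, and we may assume that $\varepsilon=0$.

Color each $a\in H$ by $(f[z_1a],\dots,f[z_4a])$. There is a copy of $H_0$ in $H$, which we again call $H_0$, on which this color depends only on $\lambda(a)$. From now on we restrict $f$ to $H_0\cup Z$.

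\emph{Pairs with one point in $Z$.} Fix $z=z_l$. For each $\gamma\in C$ choose a label $\lambda_\gamma$ whose $l$-th entry is $\gamma$. Let $h(\gamma)$ be the value $f[za]$ for the points $a\in H_0$ with this label. Let $\bar t\in R^3$ and $v\in[m]$. By universality we can send $v$ to $z$, and each $w\neq v$ to a point of $H_0$ with label $\lambda_{\bar t[vw]}$, so that $\bar c$ induces $\bar t$ on the resulting tuple. On this tuple $f$ induces $h_v(\bar t)$, which therefore lies in $R$. By Lemma~\ref{lem:star}, $h(\gamma)=\gamma_1+\sigma$ for some $\sigma$.

Changing a single $\lambda_\gamma$ leaves the other seven values of $h$ unchanged. So $\sigma$ does not depend on the chosen labels, and $f[za]=c_1[za]+\sigma$ for all $a\in H_0$. If $\sigma=1$, we switch $f$ at $z$; this preserves $(*)$, since every $R$ is then closed under switching. After doing this for each $z\in Z$, the graph $f$ agrees with $c_1$ on all pairs not contained in $Z$, and $\pi(f)$ has not changed.

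\emph{Pairs inside $Z$.} Suppose that now $f[zz']\neq c_1[zz']$ for some $z,z'\in Z$. Put $\gamma:=\bar c[zz']$, and take $R,t,t'$ and $p=uv$ from Lemma~\ref{lem:pair} for $a=\gamma_1$. The triple $\langle t,t'\rangle_\gamma$ has the value $\gamma$ at $p$. So we can send $u$ to $z$, $v$ to $z'$, and the other coordinates to points of $H_0$ with suitable labels, so that $\bar c$ induces this triple. On the resulting tuple $f$ induces $t$ with $p$ flipped, which contradicts $(*)$. Hence $f=c_1$ on $Z$, and $\pi(f)=\pi(c_1)$.
\end{proof}

\subsection{The reduction}

Forget the labels of $H$, and choose a structure $W\to(H)_2$ with three graphs, again denoted by $\bar c$. Let $\Phi_W$ be the instance $\Phi(c_1,c_2,c_3)$ on $W$. Each copy of $H$ in $W$ is identified with $H$ by the unique order isomorphism.

\begin{lemma}\label{lem:clause}
For every solution $f$ of $\Phi_W$ there are a copy of $H$ in $W$, an index $i\in\{1,2,3\}$, and $\varepsilon\in\{0,1\}$ such that $f=c_i+\varepsilon$ on the pairs of this copy.
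\end{lemma}

\begin{proof}
The solution $f$ is a graph on $W$. On some copy of $H$ we have $f[p]=h(\bar c[p])$ for a function $h\colon C\to\{0,1\}$. Every triple $\bar t\in R^3$ is induced by $\bar c$ on a tuple in this copy, so $h$ preserves $\Bool(\Gamma)$. Now apply Theorem~\ref{thm:boole}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
We reduce from positive 1-in-3-SAT. For each clause $\kappa$ take a new copy $W_\kappa$ of $W$, with the constraints $\Phi_W$. Suppose that the $j$-th variable of $\kappa$ is the $j'$-th variable of another clause $\kappa'$. Then for \emph{every} copy $A$ of $H$ in $W_\kappa$ and \emph{every} copy $A'$ of $H$ in $W_{\kappa'}$, we add a new four-element set $Z$ and impose $\Phi_j$ on $A\cup Z$ and $\Phi_{j'}$ on $A'\cup Z$. Since $W$ is fixed, this takes polynomial time.

Suppose that the clauses have a satisfying assignment, and let $i(\kappa)$ be the position of the true variable in $\kappa$. We define a graph on the variables of the instance. On $W_\kappa$ use $c_{i(\kappa)}$. For each $Z$ as above, use the solution $c_{i(\kappa)}$ of $\Phi_j$ on $A\cup Z$, and the solution $c_{i(\kappa')}$ of $\Phi_{j'}$ on $A'\cup Z$. These agree with the graphs already chosen on $A$ and $A'$. They also agree on $Z$: in both, $z_1z_2$ is the only possible edge, and it is present exactly when the shared variable is true. No other pair is prescribed twice. Making all remaining pairs non-edges gives a solution.

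Conversely, let $f$ be a solution. For each clause $\kappa$ fix a copy $A_\kappa$ of $H$ in $W_\kappa$ and an index $i(\kappa)$ as in Lemma~\ref{lem:clause}. Suppose that the $j$-th variable of $\kappa$ is the $j'$-th variable of $\kappa'$, and consider the set $Z$ that was added for $A_\kappa$ and $A_{\kappa'}$. By Lemma~\ref{lem:connector}, applied on both sides,
\[
i(\kappa)=j\iff\pi(f)=1\iff i(\kappa')=j'.
\]
So we may consistently declare, in each clause $\kappa$, the variable in position $i(\kappa)$ true and the other two false. This is a satisfying assignment.
\end{proof}

\section{The algorithm}\label{sect:algorithm}

We turn to the second obstacle. Only a finite part of convexity is needed. Call $\Gamma$ \emph{locally convex} if for every non-empty $R\in\Gamma$ without an injective pattern there is a pair at which all patterns of $R$ have the value $\eq$. A convex language is locally convex, as one sees from instances with a single constraint.

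\begin{proposition}\label{prop:alg}
Let $\Gamma$ be closed, locally convex, and preserved by a behavior $g$, and let $\Bool(\Gamma)$ be Schaefer. Then $\CSP(\Gamma)$ is in P.
\end{proposition}

As $\Gamma$ is closed, every constraint can be rewritten so that its variables are distinct. We always do so, and view a constraint as a set of patterns on its variables. To \emph{reduce} an instance, apply the following rules until nothing changes.
\begin{enumerate}
\item If a constraint is empty, reject.
\item If all patterns of a constraint have the value $\eq$ at a pair $xy$, identify $x$ and $y$.
\item If two constraints share a pair $p$, delete from the first all patterns whose value at $p$ does not occur in the second.
\end{enumerate}
The rules preserve satisfiability. All constraints stay in $\Gamma$, because a closed language contains the binary projections of its relations, and the conjunction of any of its relations with one of its binary relations. Each identification removes a variable, each deletion removes a pattern, and neither number ever grows. So reduction takes polynomial time. In a reduced instance, every constraint has an injective pattern, by local convexity, and all constraints containing a pair $p$ allow the same set $D_p$ of values at $p$.

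\begin{definition}
A set $U$ of pairs of variables is \emph{consistent} if there is a map $\beta\colon U\to\{0,1\}$ such that every constraint has an injective pattern that agrees with $\beta$ on those of its pairs that lie in $U$.
\end{definition}

Consistency is a satisfiability problem over $\Bool(\Gamma)$: use one shared unknown for each pair in $U$, and give each constraint private unknowns for its other pairs. By Theorem~\ref{thm:boole} it can be tested in polynomial time. In a reduced instance the empty set is consistent. If the set of all pairs is consistent, then $\beta$ is a graph that solves the instance.

\begin{lemma}\label{lem:contract}
Suppose that in a reduced instance $U$ is consistent and $U\cup\{p\}$ is not. Then every solution has the value $\eq$ at $p$.
\end{lemma}

\begin{proof}
If a constant $a$ preserves $\Bool(\Gamma)$, then the graph with all values $a$ is a solution, and every set of pairs is consistent. So no constant does. The restriction of $g$ to $\{0,1\}^2$ preserves $\Bool(\Gamma)$. Hence $g(x,x)=x$ or $g(x,x)=x+1$ on $\{0,1\}$. In the second case complementation preserves $\Bool(\Gamma)$, and we may replace $g$ by $g+1$. Thus $g$ restricts to $\min$, to $\max$, or to a projection.

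Suppose it restricts to $\min$; the case of $\max$ is symmetric. In a given constraint, let $t$ be the minimum of all injective patterns; it belongs to the constraint. Let $q$ be one of its pairs. If $0\notin D_q$, then $t[q]=1$. If $0\in D_q$, take a pattern $s$ of the constraint with $s[q]=0$. Then $g(s,t)$ is an injective pattern of the constraint with value $0$ at $q$, so $t[q]=0$. Hence $t[q]$ does not depend on the constraint, and again every set of pairs is consistent.

So $g$ restricts to a projection. After exchanging its arguments if necessary, $g(a,b)=a$ for $a,b\in\{0,1\}$. Let $\beta$ witness the consistency of $U$, and suppose that $s$ is a solution with $s[p]\in\{0,1\}$. In each constraint choose an injective pattern $t$ that agrees with $\beta$, and form the injective pattern $g(s,t)$ of that constraint. At any of its pairs $q\in U$ it has the value $g(s[q],\beta(q))$. If $p$ is one of its pairs, it has the value $s[p]$ there. These values do not depend on the constraint. So $U\cup\{p\}$ is consistent, a contradiction.
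\end{proof}

\begin{figure}[ht]
\centering
\small
\fbox{\begin{tabular}{l}
// Input: an instance of $\CSP(\Gamma)$\\
Repeat\\
\hspace{.5cm} Reduce the instance, rejecting if a constraint becomes empty.\\
\hspace{.5cm} List all pairs of variables as $p_1,\dots,p_n$.\\
\hspace{.5cm} If $\{p_1,\dots,p_n\}$ is consistent, accept.\\
\hspace{.5cm} Find the least $j$ such that $\{p_1,\dots,p_j\}$ is not consistent.\\
\hspace{.5cm} Identify the two variables in $p_j$.
\end{tabular}}
\caption{The algorithm for Proposition~\ref{prop:alg}.}\label{fig:alg}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Run the algorithm in Figure~\ref{fig:alg}. By Lemma~\ref{lem:contract}, its last line preserves satisfiability. So it rejects only unsatisfiable instances and accepts only satisfiable ones. Each round takes polynomial time, and each completed round removes a variable.
\end{proof}

\section{Classification}\label{sect:class}

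We can now describe the border between the tractable and the hard languages. For a non-trivial language $\Gamma$, construct $\Gamma^*$ as follows. If $\Gamma$ is $a$-stable for some $a$, replace it by $\Gamma^a$, taking the least such $a$. Then add the relation $\neq$. Finally, add relations defined by instances with at most $k$ variables until the language is closed. By Proposition~\ref{prop:neq}, the problems $\CSP(\Gamma)$ and $\CSP(\Gamma^*)$ are polynomial-time equivalent.

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a language. Then $\CSP(\Gamma)$ is in P if $\Gamma$ is trivial, or if $\Gamma$ is non-trivial and
\begin{enumerate}
\item $\Gamma^*$ is locally convex,
\item $\Gamma^*$ is preserved by one of the $2^8$ behaviors, and
\item $\Bool(\Gamma^*)$ is Schaefer.
\end{enumerate}
In all other cases $\CSP(\Gamma)$ is NP-complete.
\end{theorem}

\begin{proof}
If $\Gamma$ is trivial, then a constant map solves every instance in which no empty relation occurs. Let $\Gamma$ be non-trivial. If (1)--(3) hold, apply Proposition~\ref{prop:alg} to $\Gamma^*$. If (1) or (2) fails, then $\Gamma^*$ is not convex, by the remark on local convexity in Section~\ref{sect:algorithm} and by Proposition~\ref{prop:behavior}. So $\CSP(\Gamma^*)$ is NP-hard by Proposition~\ref{prop:nonconvex}. If (3) fails, it is NP-hard by Proposition~\ref{prop:hard}.
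\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dichotomy follows from Theorem~\ref{thm:class}, applied to the language $\Gamma$ given by $\Psi$. The relations of $\Gamma$ are finite sets of patterns and can be computed from $\Psi$. Triviality and stability can be read off from them. The language $\Gamma^*$ is computable as well, since up to renaming variables and repeating constraints there are only finitely many instances with at most $k$ variables. Finally, each of (1)--(3) is a finite check on the patterns of $\Gamma^*$.
\end{proof}

\end{document}
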